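# A short proof of the Kindler–Safra theorem on the slice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keller and Klein proved that a Boolean function on the slice $\binom{[n]}{pn}$ whose weight above degree $k$ is at most $\epsilon\le p^{Ck}$ is $2\epsilon$-close to a Boolean function of degree at most $k$. We give a short, self-contained proof that uses nothing beyond conditional expectation and Hölder's inequality. It works for all $\epsilon\le(p/256)^{2k}$, a range that is optimal up to the constant $256$.

## 1. Introduction

Let $\Omega_{n,\ell}=\{x\in\{0,1\}^n:\sum_i x_i=\ell\}$, with the uniform probability measure, and write $\|\cdot\|$ for the $L^2$ norm. Let $V_k$ be the space of functions on $\Omega_{n,\ell}$ that agree with a real polynomial of degree at most $k$. Let $f^{\le k}$ be the orthogonal projection of $f$ on $V_k$, and put $f^{>k}=f-f^{\le k}$. These are the definitions of [KK, Section 2]. Remark 2 treats the formulation through harmonic polynomials.

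**Theorem 1.** *Let $0<p=\ell/n\le 1/2$ and $k\ge0$. Suppose that $f\colon\Omega_{n,\ell}\to\{0,1\}$ satisfies*
$$\|f^{>k}\|^2\le\epsilon\le(p/256)^{2k}.$$
*Then there is a $\{0,1\}$-valued $g\in V_k$ with $\Pr[f\ne g]\le2\epsilon$.*

Since $p^8\le1/256$, this contains the main theorem of Keller and Klein [KK, Theorem 1.4], with $C=18$.

### Previous results

On the discrete cube, the case $k=1$ is due to Friedgut, Kalai and Naor [FKN], and the general case to Kindler and Safra [KS]. On the slice, Filmus [F] proved the case $k=1$, with error $O(\epsilon)$ for $\epsilon\le cp^2$. Filmus, Kindler, Mossel and Wimmer [FKMW] treated general $k$ with a weaker error bound, and conjectured the bound $O(\epsilon)$. Keller and Klein proved this conjecture, with error $2\epsilon$ for $\epsilon\le p^{Ck}$ and an unspecified constant $C$.

Dinur, Filmus and Harsha [DFH] proved a related theorem on approximation by sparse juntas, with constants depending on $k$. Early versions of their paper also cover the slice, and give an inductive proof of the cube theorem.

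To my knowledge, the proof in [KK] is the only previous proof of the slice theorem at full strength. It has three substantial parts:

1. Hypercontractivity, derived from the Lee–Yau log-Sobolev inequality [LY] and the spectrum of the random transposition walk.
2. A three-page estimate of conditional variances of higher derivatives, using restrictions, eighth moments and a Chernoff bound.
3. A construction of the approximating function, using a shifting procedure for derivatives and a triangular interpolation.

### What is new

For an integer-valued $f$, we ask for which coordinate permutations $\pi$ the difference $f-\pi f$ is close to an integer-valued function $g_\pi$ of degree at most $k$. Transpositions have this property by induction on $k$. The property is closed under products, so all permutations have it. The required approximation of $f$ is then the average of the $g_\pi$, plus a constant.

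Closure under products replaces part 2 above, and averaging replaces part 3. Each takes a few lines. Part 1 is replaced by an elementary fourth-moment inequality (Lemma 2), so the proof relies on no outside theorem about the slice or the cube. The explicit range $\epsilon\le(p/256)^{2k}$ is a by-product.

### Ideas taken from elsewhere

Four ideas come from [KK], which builds on [KS]: passing to integer-valued functions, differentiating along transpositions, the gap principle (Lemma 3), and using $g^2-g$ to show that $g$ is Boolean. The proof of Lemma 2 is modelled on the usual inductive proof of Bonami's lemma [O, Section 9.1], and uses the standard 2-smoothness inequality for martingales in $L^4$ (cf. [P]). The averaging step is the classical proof that a 1-cocycle of a finite group with values in a real vector space is a coboundary. Everything we use is proved below.

## 2. Notation

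Throughout, $0\le\ell\le n/2$ and $\Omega=\Omega_{n,\ell}$. The one-point slices with $\ell=0$ are allowed. The indicator of a point of $\Omega$ is a monomial of degree $\ell$, so $V_k$ contains all functions when $k\ge\ell$.

Let $\Lambda_k$ be the additive group of integer-valued functions in $V_k$. Distances are measured in $L^2$. Thus $\|f^{>k}\|=\operatorname{dist}(f,V_k)$, and $\operatorname{dist}(f,\Lambda_k)$ is attained because $\Lambda_k\subseteq\mathbb Z^\Omega$.

The group $S_n$ acts transitively on $\Omega$ by permuting coordinates. It acts on functions by $(\pi f)(x)=f(\pi^{-1}x)$. This action preserves $V_k$, $\Lambda_k$ and all $L^q$ norms.

**Passing to a smaller slice.** Let $\ell\ge1$, and fix a transposition $\tau=(i\,j)$. Put
$$\beta=\Pr[x_i\ne x_j]=\frac{2\ell(n-\ell)}{n(n-1)}\ge\frac{\ell}{n}.$$
Let $x'$ be $x$ with coordinates $i,j$ deleted. Conditioned on $x_i\neq x_j$, the point $x'$ is uniform on $\Omega'=\Omega_{n-2,\ell-1}$. This slice again satisfies $\ell-1\le(n-2)/2$. For $f$ on $\Omega$ and $w$ on $\Omega'$, define
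$$\partial f(x')=f(x_i{=}1,x_j{=}0,x')-f(x_i{=}0,x_j{=}1,x'),\qquad Lw(x)=(x_i-x_j)\,w(x'),$$
where $Lw(x)=0$ if $x_i=x_j$. The maps $\partial$ and $L$ are linear, preserve integer values, and satisfy
$$f-\tau f=L\partial f,\qquad \|Lw\|_q=\beta^{1/q}\|w\|_q. \tag{1}$$
For $k\ge1$, the map $L$ sends $V_{k-1}(\Omega')$ into $V_k(\Omega)$. Also, $\partial$ sends $V_k(\Omega)$ into $V_{k-1}(\Omega')$. Indeed, $\partial$ kills a multilinear monomial unless it contains exactly one of $x_i,x_j$, and in that case it deletes this variable, up to sign.

**The constant $A_k$.** For $0\le k\le\ell$, define $A_k=A_k(n,\ell)\ge1$ by
$$A_0=1,\qquad A_k(n,\ell)=\frac{8}{\sqrt\beta}\,A_{k-1}(n-2,\ell-1).$$
With $p=\ell/n>0$, the bound $\ell-t\ge\ell(k-t)/k$ for $0\le t<k$ gives
$$A_k^2\le\prod_{t=0}^{k-1}\frac{64n}{\ell-t}\le\Big(\frac{64}{p}\Big)^k\frac{k^k}{k!}\le\Big(\frac{64e}{p}\Big)^k\le\Big(\frac{174}{p}\Big)^k. \tag{2}$$

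In Sections 3 and 4 we assume $0\le k\le\ell$. We write $A=A_k(n,\ell)$ and, for $k\ge1$, $A'=A_{k-1}(n-2,\ell-1)$. Inductions on $k$ run over all slices at once.

## 3. Two lemmas

**Lemma 2 (fourth moment).** *Every $h\in V_k$ satisfies $\|h\|_4^2\le A\|h\|^2$.*

*Proof.* We first note that
$$\mathbb E[u^3v]=0\quad\Longrightarrow\quad\|u+v\|_4^2\le\|u\|_4^2+4\|v\|_4^2. \tag{3}$$
Indeed, $4uv^3\le2u^2v^2+2v^4$, so expanding and applying Cauchy–Schwarz gives
$$\mathbb E(u+v)^4\le\mathbb E[u^4+8u^2v^2+3v^4]\le\big(\|u\|_4^2+4\|v\|_4^2\big)^2.$$

We now use induction on $k$. The case $k=0$ is trivial, so let $k\ge1$. For $v\in V_k$ and a transposition $\tau$, (1) and the induction hypothesis give
$$\|v-\tau v\|_4^2=\sqrt\beta\,\|\partial v\|_4^2\le\sqrt\beta\,A'\|\partial v\|^2=\frac A8\|v-\tau v\|^2=\frac A4\langle v,v-\tau v\rangle. \tag{4}$$
The resulting inequality also holds when $\tau$ is the identity.

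Let $h_i=\mathbb E[h\mid x_1,\dots,x_i]$ and $d_i=h_i-h_{i-1}$. Then $d_i$ is orthogonal to every function of $x_1,\dots,x_{i-1}$. Also $h_i\in V_k$, because $h_i$ is the average of $\pi h$ over the permutations that fix each of $1,\dots,i$.

Given $x_1,\dots,x_{i-1}$, the probability that $x_i=1$ is the fraction of ones among $x_i,\dots,x_n$. Hence $h_{i-1}=\mathbb E_j\,(i\,j)h_i$, where $j$ is uniform in $\{i,\dots,n\}$ and $(i\,i)$ is the identity. By convexity of $\|\cdot\|_4^2$ and (4),
$$\|d_i\|_4^2\le\mathbb E_j\|h_i-(i\,j)h_i\|_4^2\le\frac A4\langle h_i,d_i\rangle=\frac A4\|d_i\|^2.$$
Applying (3) with $u=h_{i-1}$ and $v=d_i$ for $i=1,\dots,n$, we get
$$\|h\|_4^2\le(\mathbb Eh)^2+A\sum_{i=1}^n\|d_i\|^2\le A\|h\|^2.\qquad\blacksquare$$

**Lemma 3 (gap).** *Let $u\colon\Omega\to\mathbb Z$.*

*(a) If $\|u\|\le\frac1{2A}$, then $\|u\|\le\sqrt2\,\|u^{>k}\|$. In particular, if also $u\in\Lambda_k$, then $u=0$.*

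*(b) If $\operatorname{dist}(u,\Lambda_k)\le\frac1{2A}$, then $\operatorname{dist}(u,\Lambda_k)\le\sqrt2\,\|u^{>k}\|$.*

*Proof.* Put $h=u^{\le k}$. Since $u$ is integer-valued, $|u|^{4/3}\le u^2$. By Hölder's inequality and Lemma 2,
$$\|h\|^2=\langle u,h\rangle\le\|u\|_{4/3}\|h\|_4\le\|u\|^{3/2}\sqrt A\,\|h\|.$$
Under the hypothesis of (a), this gives $\|h\|^2\le A\|u\|^3\le\frac12\|u\|^2$. Hence $\|u^{>k}\|^2\ge\frac12\|u\|^2$.

For (b), apply (a) to $u-g$, where $g$ is a point of $\Lambda_k$ nearest to $u$. $\blacksquare$

## 4. The main argument

**Theorem 4.** *If $f\colon\Omega\to\mathbb Z$ and $\eta:=\|f^{>k}\|\le\frac1{18A}$, then $\operatorname{dist}(f,\Lambda_k)\le\sqrt2\,\eta$.*

*Proof.* For any real function $w$ on $\Omega$ and any constant $c$, we have
$$\mathbb E_y\|w-w(y)\|^2=2\operatorname{Var}w\le2\|w-c\|^2.$$
Therefore
$$\|w-w(y)\|\le\sqrt2\,\|w-c\|\quad\text{for some }y\in\Omega. \tag{5}$$
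Taking $w=f$ and $c=\mathbb Ef$ proves the case $k=0$.

Let $k\ge1$, and assume the theorem for $k-1$. Since $9\eta\le\frac1{2A}$, Lemma 3 applies to all norms and distances up to $9\eta$. Call a permutation $\pi\in S_n$ *good* if
$$\operatorname{dist}(f-\pi f,\Lambda_k)\le3\eta.$$

**Step 1: every transposition $\tau$ is good.** The function $\partial f$ on $\Omega'$ is integer-valued, and $\partial(f^{\le k})\in V_{k-1}(\Omega')$. So by (1),
$$\operatorname{dist}\big(\partial f,V_{k-1}(\Omega')\big)\le\|\partial(f^{>k})\|\le\frac{2\eta}{\sqrt\beta}\le\frac1{18A'}.$$
By induction, some $w\in\Lambda_{k-1}(\Omega')$ satisfies $\|\partial f-w\|\le2\sqrt2\,\eta/\sqrt\beta$. Then $Lw\in\Lambda_k$, and
$$\|f-\tau f-Lw\|=\sqrt\beta\,\|\partial f-w\|\le3\eta.$$

**Step 2: every permutation is good.** Suppose that $\sigma$ and $\pi$ are good. The identity
$$f-\sigma\pi f=(f-\sigma f)+\sigma(f-\pi f) \tag{6}$$
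shows that the integer-valued function $f-\sigma\pi f$ is within $6\eta$ of $\Lambda_k$. It is also within $2\eta$ of $V_k$, since $f$ and $\sigma\pi f$ are each within $\eta$ of $V_k$. By Lemma 3(b), it is within $2\sqrt2\,\eta\le3\eta$ of $\Lambda_k$. Thus $\sigma\pi$ is good. Every permutation is a product of transpositions, so the claim follows from Step 1.

**Step 3: averaging.** For each $\pi\in S_n$, choose $g_\pi\in\Lambda_k$ with
$$\|f-\pi f-g_\pi\|\le3\eta,$$
and put $g=\mathbb E_\pi\,g_\pi\in V_k$. By transitivity, $\mathbb E_\pi\,\pi f$ is the constant $\mathbb Ef$. The triangle inequality therefore gives
$$\|f-g-\mathbb Ef\|\le3\eta. \tag{7}$$

By (6), the function $g_{\sigma\pi}-g_\sigma-\sigma g_\pi\in\Lambda_k$ has norm at most $9\eta$. It vanishes by Lemma 3(a), so
$$g_{\sigma\pi}=g_\sigma+\sigma g_\pi.$$
Averaging over $\pi$ gives $g=g_\sigma+\sigma g$. Thus $g-\sigma g$ is integer-valued for every $\sigma$. By transitivity, any two values of $g$ differ by an integer.

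By (7) and (5), applied to $w=f-g$, there is a point $y$ such that $g^*=g-g(y)+f(y)$ satisfies
$$\|f-g^*\|\le3\sqrt2\,\eta\le9\eta.$$
The function $g^*$ is integer-valued, so it lies in $\Lambda_k$. Lemma 3(b) now gives $\operatorname{dist}(f,\Lambda_k)\le\sqrt2\,\eta$. $\blacksquare$

## 5. Proof of Theorem 1

If $k\ge\ell$, take $g=f$. If $k=0$, take the constant $g=f(y)$ given by (5) with $w=f$ and $c=\mathbb Ef$.

Now let $1\le k<\ell$. Put $m=\min(2k,\ell)$, so that $V_{2k}=V_m$. By (2) and $p\le1/2$,
$$\epsilon A_k^2\le\Big(\frac{87}{256^2}\Big)^k<\frac1{18^2},\qquad \epsilon A_m^2\le\Big(\frac{174}{256}\Big)^{2k}<\frac12. \tag{8}$$
By the first bound, Theorem 4 gives $g\in\Lambda_k$ with
$$\Pr[f\ne g]\le\|f-g\|^2\le2\epsilon.$$

The function $w=g^2-g$ lies in $V_m$ and vanishes wherever $f=g$. By Cauchy–Schwarz and Lemma 2,
$$\|w\|^2\le\sqrt{\Pr[w\ne0]}\;\|w\|_4^2\le\sqrt{2\epsilon}\,A_m\|w\|^2.$$
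The second bound in (8) forces $w=0$. Hence $g$ is $\{0,1\}$-valued. $\blacksquare$

## 6. Remarks

**1. The range of $\epsilon$ is optimal up to the constant $256$.** For every $k\ge1$, the theorem fails with $\epsilon=p^{2k}$ whenever $\ell\ge2k$ and $p\le10^{-4}$.

To see this, let $a=x_1\cdots x_k$ and $b=x_{k+1}\cdots x_{2k}$. The function $f=a+b-ab$ is Boolean, and $\|f^{>k}\|^2\le\|ab\|^2\le p^{2k}$. Suppose that a Boolean $g\in V_k$ satisfies $\Pr[f\neq g]\le2p^{2k}$. Then $u=a+b-g$ lies in $\Lambda_k$ and has $\|u\|\le3p^k$. It is nonzero, because $a+b$ takes the value $2$. But (2) gives $2A_k\|u\|\le6(174p)^{k/2}<1$, contradicting Lemma 3(a).

**2. Harmonic polynomials.** The introduction of [KK] defines degree and $f^{>k}$ through the representation of $f$ as a multilinear polynomial of degree at most $\ell$ that is *harmonic*, meaning annihilated by $D=\sum_i\partial/\partial x_i$. It is standard that this agrees with our definitions. Here is a direct check that Theorem 1 implies that formulation too.

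For the hypothesis, the degree-$k$ truncation of the harmonic representation lies in $V_k$. So the remainder has norm at least $\operatorname{dist}(f,V_k)$.

For the conclusion, consider the homogeneous multilinear polynomials of degree $d\ge1$, and declare the monomials $x_S=\prod_{i\in S}x_i$ orthonormal. The orthogonal complement of $\ker D$ is the image of the adjoint of $D$. It is spanned by the polynomials $\sum_{i\notin S}x_ix_S$ with $|S|=d-1$, and on the slice these equal $(\ell-d+1)x_S$. By induction on the degree, every function in $V_k$ agrees on the slice with a harmonic multilinear polynomial of degree at most $\min(k,\ell)$.
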